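# Rotating singularities of energy-minimizing maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $1<p<m$ we construct a minimizing $p$-harmonic map on the $m$-ball with an isolated singularity and a continuum of tangent maps. When $m\ge3$, the target can be any closed manifold of dimension at least $m$, with a suitable smooth metric. In particular, tangent maps of minimizing harmonic maps need not be unique when domain and target are both three-dimensional. Neither dimension can be lowered.

## 1. Introduction

Let $1<p<m$ and let $B\subset\mathbb R^m$ be the unit ball. Suppose $U:B\to N$ minimizes $E(U)=\int|dU|^p$. A *tangent map* of $U$ at $0$ is a limit of $U(r_i\,\cdot)$ with $r_i\to0$.

**Previous results.** For $p=2$, the tangent map is unique if $N$ is analytic and one tangent map is smooth away from $0$ (Simon [S]). It is also unique if $m=3$ and $\dim N=2$ (Gulliver–White [GW]).

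White [W] constructed a harmonic map with a continuum of tangent maps. He also announced minimizing examples, whose proof does not seem to have appeared. The best result for minimizers that I know is due to Hirsch [Hi]. It assumes
$$(m-p)^2>4(m-1),$$
which for $p=2$ means $m\ge7$. Its target is a warped product $T^1\times\mathbb R\times S^k$ of dimension at least $m+1$.

**New results.** Let $R_\vartheta$ denote rotation by $\vartheta$ in the first coordinate plane.

**Theorem A.** *Let $m\ge3$ and $1<p<m$, and let $N$ be any closed connected manifold with $\dim N\ge m$. There are a smooth metric on $N$, an embedding $\iota:S^{m-1}\to N$, and a map $U\in W^{1,p}(B,N)$, smooth on $\overline B\setminus\{0\}$, such that:*

1. *$U$ is the unique minimizer of $E$ with its boundary values;*
2. *the tangent maps of $U$ at $0$ are exactly the maps $\iota(R_\vartheta x/|x|)$, $\vartheta\in\mathbb R/2\pi\mathbb Z$.*

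**Theorem B.** *Let $m\ge2$ and $1<p<m$. Let $K\subset\mathbb R^k$ be compact and connected, with more than one point, and let $N$ be any closed connected manifold with $\dim N\ge m+k$. For some smooth metric on $N$ there is a map $U:B\to N$, smooth away from $0$ and uniquely minimizing for its boundary values, whose set of tangent maps at $0$ is homeomorphic to $K$. These tangent maps have pairwise disjoint images.*

The range $1<p<m$ is optimal, since minimizers have no singularities when $p\ge m$. For $p=2$, the case $m=\dim N=3$ is optimal in both dimensions, by regularity in dimension two and by [GW]. I make no claim about analytic targets, or about the least target dimension for other $(m,p)$.

**Method.** Sections 2 and 3 prove a minimality criterion for solutions that are close to a rotation of $x/|x|$ at every scale. The main difficulty is that competitors can move the singularity cheaply, so they must be recentred at each scale.

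As in [W] and [Hi], the examples come from a potential that vanishes to infinite order. Those constructions need two extra target dimensions in which to spiral. Theorem A uses a different mechanism. The spheres $U(\partial B_r)$ converge to one hypersurface while performing infinitely many small cycles of shapes. Conservation of angular momentum then forces their parametrization to rotate without bound. This is the geometric phase of a falling cat; see [MMR].

**Notation and tools.** Put $n=m-1$, $\mu=m-p$, $r=|x|$, $\omega=x/r$, and $u_b(x)=(x-b)/|x-b|$. Other notation is local to each section, except that Section 3 continues Section 2. We use the following results.

**(T1)** [HL, Lu]. Local minimizers are stationary and satisfy the monotonicity formula. They are $C^1$ outside a closed set of dimension at most $m-\lfloor p\rfloor-1$, which is discrete if $p\ge m-1$. They are smooth near regular points where the gradient is nonzero.

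**(T2)** [Lu]. Let $v_i$ be bounded in $W^{1,p}_{loc}(\mathbb R^m,S^n)$, and suppose compactly supported changes lower the energy of $v_i$ by at most $\varepsilon_i\to0$. Then a subsequence converges strongly in $W^{1,p}_{loc}$ to a local minimizer. This is usually stated with $\varepsilon_i=0$. The comparison argument with Luckhaus's lemma is unchanged.

**(T3)** [Mi; HI, Chapter 2]. Let $\mathsf L$ be a closed, densely defined operator on a Hilbert space $\mathcal X$, with domain $\mathcal Y$ and compact resolvent. Suppose $\|(i\tau-\mathsf L)^{-1}\|\le C/|\tau|$ for large real $|\tau|$. Let $\mathsf N:\mathcal Y\to\mathcal X$ be smooth near $0$, with $\mathsf N(0)=0$ and $D\mathsf N(0)=0$. Then $\dot z=\mathsf Lz+\mathsf N(z)$ has a locally invariant $C^3$ manifold in $\mathcal Y$, tangent at $0$ to the centre subspace. Solutions of the reduced equation on it solve the full equation.

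## 2. Quantitative minimality of $x/|x|$

Let $v\in W^{1,p}_{loc}(\mathbb R^m,S^n)$ equal $u_0$ outside $B$. Set
$$\mathcal D(v)=\int_B\big(|\nabla v|^p-|\nabla u_0|^p\big),\qquad \mathcal Uv=\nabla v-\frac{\operatorname{div}v}{n}(I-v\otimes v).$$

The inequality $\mathcal D\ge0$ for all $p$ is due to S. Li [Li], who extended the projection method of Coron–Gulliver [CG]. We repeat his argument and keep a remainder.

**Lemma 1.** *We have $\mathcal D(v)\ge0$. If $p<n$, then $\mathcal D(v)\ge c\int|\nabla v|^{p-2}|\mathcal Uv|^2$.*

*Proof.* Let $k=\lfloor p\rfloor$. For a linear map $S$ into a $k$-dimensional space, put $J(S)=\det(SS^*)^{1/2}$. If $f\in W^{1,p}_{loc}(\mathbb R^{k+1},S^k)$ equals $x/|x|$ outside a ball, then
$$\int\big(J(\nabla f)^{p/k}-|x|^{-p}\big)\ge0.\tag{2.1}$$

To prove this we use the ball construction of Jerrard and Sandier. By density [Be], assume $f$ is smooth off finitely many points. A sphere of radius $t$ and nonzero degree carries $\int J^{p/k}\ge|S^k|t^{k-p}$. The primitive $\Lambda(t)=\int_{B_t}|x|^{-p}$ of this bound is subadditive.

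Start with balls of radius zero at the singular points. Grow a ball of nonzero degree until it touches another, merge intersecting balls by adding their radii, and repeat. Every ball of radius $t$ so obtained carries at least $\Lambda(t)$. We end with a single ball $B_t(b)$, with $t$ as large as we like. Since $\Lambda(t)\ge\int_{B_t(b)}|x|^{-p}$, (2.1) follows.

Now let $V\subset\mathbb R^m$ be a uniformly random $(k+1)$-plane. For $z\in S^n$ put $s=|\pi_Vz|$ and $H=V\cap z^\perp$. Then $\mathbb Es^{-p}<\infty$. By invariance under $O(z^\perp)$, the plane $H$ is uniform in $z^\perp$ and independent of $s$. For $T:\mathbb R^m\to z^\perp$ define
$$Q(z,T)=n^{-p/2}|T|^p-\frac{\mathbb E\big[s^{-p}J(\pi_HT\pi_V)^{p/k}\big]}{\mathbb E\,s^{-p}}.$$
We have $J(\pi_HT\pi_V)\le J(\pi_HT)$. As $p/k<2$, the inequalities of Jensen and Maclaurin give
$$\mathbb EJ(\pi_HT)^{p/k}\le\big(\mathbb EJ(\pi_HT)^2\big)^{p/2k}\le n^{-p/2}|T|^p.$$
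Hence $Q\ge0$. Also $Q(u_0,\nabla u_0)=0$.

For almost every $V$, the map $\pi_Vv/|\pi_Vv|$ is in $W^{1,p}_{loc}$, with gradient $s^{-1}\pi_H\nabla v$. Apply (2.1) on the planes parallel to $V$, integrate, and average over $V$. This gives
$$\int Q(v,\nabla v)\le n^{-p/2}\mathcal D(v).$$

Suppose $p<n$, so that $k+1<m$, and write $P_z=I-z\otimes z$. The quadratic form $q(T)=\mathbb E|\pi_HT\pi_{V^\perp}|^2$ has kernel $\mathbb RP_z$. Indeed, if $q(T)=0$ and $e\perp z$, then $T^*e$ lies in every generic $V$ containing $e$, so $T^*e\parallel e$.

Let $|T|=1$. If $Q(z,T)=0$, equality above gives $J(\pi_HT\pi_V)=J(\pi_HT)>0$ almost surely, so $q(T)=0$. Near $\pm P_z/\sqrt n$ we have
$$J(\pi_HT)^{p/k}-J(\pi_HT\pi_V)^{p/k}\ge c|\pi_HT\pi_{V^\perp}|^2,$$
so $Q\ge cq$ there. Compactness and homogeneity give $Q\ge c|T|^{p-2}\operatorname{dist}(T,\mathbb RP_z)^2$. ∎

By scaling, compactly supported changes lower the energy of $v$ by at most $\mathcal D(v)$.

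### Recentring

Put $r_j=4^{-j}$ and $\Omega_j=\{r_j\le|x|\le2r_j\}$ for $j\in\mathbb Z$. The function $b\mapsto\int_{\Omega_0}|x+b|\,dx$ is even and strictly convex. Thus $\int_{\Omega_0}u_b=0$ only for $b=0$. Computing the Hessian also gives
$$b\cdot\int_{\Omega_0}u_0(x+b)\,dx\ge c|b|^2\qquad(|b|\le\tfrac12).\tag{2.2}$$

A *chain* is a sequence $b_j\in\mathbb R^m$ with $b_j=0$ for $j\le0$ and
$$\alpha_j:=|b_{j+1}-b_j|/r_j\le\alpha_*,$$
where $\alpha_*(m,p)>0$ is a small constant. Fix a smooth $\chi$ equal to $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$, and set
$$X(x)=\sum_{j\ge0}(b_{j+1}-b_j)\chi(|x|/r_j),\qquad\Psi=\mathrm{id}+X,\qquad w=v\circ\Psi,\qquad h=w-u_0.$$
Then $|\nabla X|\le\frac12$, $X=0$ outside $B$, and $X=b_j$ on $\Omega_j$.

The chain is *$\kappa$-adapted* to $v$ if there is $0\le J\le\infty$ such that:

- $\int_{\Omega_j}w=0$ for all $j\le J$;
- if $J<\infty$, then $b_j=b_J$ for $j\ge J$, and $\|w(r_J\,\cdot)-Ru_0\|_{L^1(B)}\ge\kappa$ for all $R\in O(m)$.

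Let $\Phi(s)=(1+s)^{p-2}s^2$. It satisfies $\Phi(s+t)\le C\Phi(s)+C\Phi(t)$, and $\Phi(\varepsilon s)\le C\varepsilon\Phi(s)$ for $\varepsilon\le1$. For $0\le t\le2$,
$$ts\le\varepsilon\Phi(s)+C_\varepsilon t^2,\qquad ts\le\varepsilon t^2+C_\varepsilon\Phi(s).\tag{2.3}$$

**Proposition 2.** *If the chain is $\kappa$-adapted to $v$, then*
$$\mathcal N:=\int_Br^{-p}\,\Phi\big(|h|+r|\nabla h|+|\nabla X|\big)\le C(m,p,\kappa)\,\mathcal D(v).$$

*Proof.* Note that $\mathcal N<\infty$. Let $A=\{\frac18<|x|<2\}$ and $v_j(x)=v(b_j+r_jx)$, and put
$$e_j=\|v_j-u_0\|_{L^1(A)},\qquad D_j=\int_A\Phi\big(|v_j-u_0|+|\nabla v_j-\nabla u_0|\big).$$
On $A$, the map $r_j^{-1}\Psi^{-1}(b_j+r_j\,\cdot)$ is within $C(\alpha_j+\alpha_{j+1})$ of the identity in $C^1$. Hence
$$\sum_{j\ge0}r_j^\mu D_j\le C\mathcal N.\tag{2.4}$$

**Step 1: reduction to the $e_j$.** The energy of $v$ in $B$ is $\int r^{-p}L_*(P,\Xi)$, where $P=r\nabla w$, $\Xi=\nabla X$, and
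$$L_*(P,\Xi)=|P(I+\Xi)^{-1}|^p\det(I+\Xi).$$
Let $\mathcal RL_*$ be $L_*$ minus its first-order Taylor polynomial at $(P_0,0)$, where $P_0=r\nabla u_0$. The map $u_0$ is stationary and weakly $p$-harmonic, and $h\cdot u_0=-|h|^2/2$. Therefore
$$\mathcal D(v)=\int r^{-p}\Big(\mathcal RL_*-\tfrac p2n^{p/2}|h|^2\Big).\tag{2.5}$$
Convexity in $P$ and (2.3) give $\mathcal RL_*\ge c\Phi(|P-P_0|)-C|\Xi|^2$. Thus
$$\mathcal N\le C\Big(\mathcal D(v)+\int r^{-p}|h|^2+\sum r_j^\mu\alpha_j^2\Big).$$

If $\alpha_j\neq0$, then $\int_{\Omega_{j+1}}w=0$, so (2.2) gives $\alpha_j\le Ce_j$. On $\{\frac14<|x|<1\}$, the function $f=h(r_j\,\cdot)$ therefore has $\|f\|_1\le C(e_j+\alpha_j)\le Ce_j$. Apply the $W^{1,1}$ Sobolev inequality to $|f|^2$, interpolate, and use (2.3). This gives
$$\int|f|^2\le\varepsilon\int\Phi(|f|+|\nabla f|)+C_\varepsilon\|f\|_1^2.$$
Summing and absorbing, we obtain
$$\mathcal N\le C\Big(\mathcal D(v)+\sum_{j\ge0}r_j^\mu e_j^2\Big).\tag{2.6}$$

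**Step 2: closeness at large scales.** Fix $d>\mathcal D(v)$ and a small $\sigma>0$. Call $j$ *good* if $\|v_j-Ru_0\|_{W^{1,p}(B_2)}\le\sigma$ for some $R\in O(m)$, where we require $R=I$ if $p<n$. All sufficiently negative $j$ are good.

First suppose $p\ge n$. A map $f:S^n\to S^n$ of nonzero degree satisfies
$$\int|\nabla f|^p\ge n^{p/2}|S^n|,$$
by the arithmetic–geometric mean and Hölder inequalities. The same bound holds whenever $f$ is sufficiently $L^1$-close to $O(m)$. Indeed, a sequence of counterexamples would subconverge strongly in $W^{1,p}$ to an isometry, and so would eventually have degree $\pm1$.

Suppose all $i<j$ are good. For small $\sigma$ and $\alpha_*$, the trace theorem shows that this bound applies to almost every sphere about $b_j$ of radius at least $r_j$. For large $\rho$, rearrangement gives $E(v;B_\rho(b_j))\le d+E(u_0;B_\rho)$. Subtracting the tangential energies gives, for every $\rho\ge r_j$,
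$$E(v;B_\rho(b_j))+c\int_{|x-b_j|>\rho}|\nabla v|^{p-2}|\partial_\nu v|^2\le d+E(u_0;B_\rho),\tag{2.7}$$
where $\nu$ is the radial direction from $b_j$.

Now let $p$ be arbitrary.

*Claim. There is $\Lambda=\Lambda(\sigma)\ge1$ such that every $j\le J$ with $r_j^\mu\ge\Lambda d$ is good.*

Otherwise take a sequence of examples, with first bad index $j$ and $d/r_j^\mu\to0$. Goodness of the earlier indices bounds the maps $v_j$ in $W^{1,p}_{loc}$. By (T2) they subconverge strongly to a local minimizer $f$, and $\int_{\Omega_0}f=0$. Moreover $f$ is $C\sigma$-close in $W^{1,p}(B_4)$ to some $Ru_{b'}$ with $|b'|\le4\alpha_*$, and $R=I$ if $p<n$.

If $p<n$, Lemma 1 gives $\nabla f=\lambda(I-f\otimes f)$ for a function $\lambda$. Work on the part of the regular set where $\lambda\ne0$. Commuting second derivatives and using $n\ge2$ gives $\nabla\lambda=-\lambda^2f$. Thus $x-f/\lambda$ is locally constant, and $f=\pm u_b$ on each component. Since $|\lambda|=1/|x-b|$ there, each component is closed in the regular set, which is connected by (T1). As $f$ is nonconstant, $f=\pm u_b$ everywhere. The mean condition forces $b=0$, and closeness to $u_{b'}$ fixes the sign. So $f=u_0$, contradicting badness.

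If $p\ge n$, then $f$ has degree $\pm1$ on some sphere. It therefore has an isolated singularity $b$ of nonzero degree, where its density is at least that of $u_0$. By (2.7), its density at infinity is at most that of $u_0$. Monotonicity gives $f=f_0\circ u_b$, where $f_0$ attains equality in the degree bound.

If $p>n$, equality makes $f_0$ an isometry. If $p=n$, it makes $f_0$ a Möbius transformation. Stationarity then gives $\int\omega|\nabla f_0|^n=0$, so $f_0$ is again an isometry. The mean condition forces $b=0$, contradicting badness. This proves the claim.

Take $\sigma$ small compared with $\kappa$, so that a finite $J$ cannot be good. Let $j_*$ be the largest integer with $r_{j_*}^\mu\ge\Lambda d$. Then $j_*<J$, and all $j\le j_*$ are good. The indices $j\ge j_*-1$ contribute at most $C\Lambda d$ to (2.6), so we may assume $j_*\ge2$.

**Step 3: estimates at good scales.** For good $j$, the set $\{|\nabla v_j|<\frac14\}\cap A$ has measure at most $C\min(\sigma,D_j)$. By Cauchy–Schwarz on its complement, every function $G$ with $|G|\le|\nabla v_j|$ satisfies
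$$\|G\|_{L^1(A)}^2\le C\int_A|\nabla v_j|^{p-2}|G|^2+C\sigma D_j.\tag{2.8}$$

*Case $p<n$.* For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for all small $\sigma$,
$$e_j^2\le\varepsilon D_j+C_\varepsilon\|\mathcal Uv_j\|_{L^1(A)}^2\qquad(j\le j_*).\tag{2.9}$$
If not, there are sphere-valued maps $u_0+h_i$ on $A$ with $\int_{\Omega_0}h_i=0$, whose quantities $D^{(i)}$ tend to zero, and for which (2.9) fails with constant $i$. The functions $h_i/\sqrt{D^{(i)}}$ are bounded in $W^{1,1}$. They subconverge in $L^1$ to some $\hat h\ne0$ with $\hat h\cdot\omega=0$.

By (2.3), the nonlinear terms in $\mathcal U(u_0+h_i)$ are $O(D^{(i)})$ in $L^1$. Hence
$$\nabla\hat h-\frac{\operatorname{div}\hat h}{n}(I-\omega\otimes\omega)+\frac{\omega\otimes\hat h+\hat h\otimes\omega}{r}=0.$$
The radial part gives $\hat h=Z(\omega)/r$. The tangential part says that $Z$ is a closed conformal field on $S^n$. As $n\ge2$, this means $Z=b-(b\cdot\omega)\omega$. The mean condition gives $b=0$, a contradiction.

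Combine (2.9), (2.8), (2.4) and Lemma 1, choosing $\sigma$ after $\varepsilon$. We get
$$\sum_{j\ge0}r_j^\mu e_j^2\le C(\varepsilon,\sigma)\,d+C\varepsilon\mathcal N.\tag{2.10}$$

*Case $p\ge n$.* Put $b=b_{j_*}$ and apply (2.7) with $j=j_*$ and $\rho=r_{j_*}$. The region $|x|>1$, where $v=u_0$, gives $|b|^2\le C\Lambda d$. For $0\le j<j_*$ let
$$t_j=r_j^{1-m}\int_{r_{j+1}<|x-b|<3r_j/2}|\partial_\nu v|.$$
By (2.7), (2.8) and (2.4), $\sum r_j^\mu t_j^2\le C\Lambda d+C\sigma\mathcal N$.

Put $b'_j=(b-b_j)/r_j$. Integrating along rays from $\partial B_{3/2}(b)$ gives, for $0\le j\le j_*-2$,
$$\|v_j-u_{b_j'}\|_{L^1(A)}\le C(|b|+t_0+\dots+t_{j+1}).$$
Since $\int_{\Omega_0}v_j=0$, (2.2) gives the same bound for $|b'_j|$, and hence for $e_j$. The weights $r_j^\mu$ decay geometrically, so the discrete Hardy inequality yields (2.10) when $\sigma\le\varepsilon$.

Finally, insert (2.10) in (2.6), fix $\varepsilon$ small, and let $d\downarrow\mathcal D(v)$. ∎

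## 3. A criterion for minimality

On $M_\rho=S^n\times\overline B{}^{\,l}_\rho$, with $l\ge1$, consider smooth metrics
$$g=F(z,y)\,g_{S^n}+a(z)^2|dy|^2.\tag{3.1}$$

**Proposition 3.** *There is $\lambda_0(m,p)\in(0,\mu^2/4)$ with the following property. For each $l$ and each smooth $a>0$ there is $\delta>0$ such that, if $0\le\lambda\le\lambda_0$, $\rho\le\delta$, and*

1. *$\|F-1+\lambda a^2y_1^2/n\|_{C^2(M_\rho)}\le\delta$,*
2. *$U=(u,\eta):\overline B\setminus\{0\}\to M_{\rho/2}$ is smooth and $p$-harmonic, and $U^*g$ is invariant under $x\mapsto-x$,*
3. *$u=Ou_0$ for a $C^1$ map $O$ into $SO(m)$, with $r|\nabla O|+r|\nabla\eta|\le\delta$,*

*then every closed connected $(n+l)$-manifold $N$ has a smooth metric, containing $(M_{\rho/2},g)$ isometrically, for which $U$ is the unique minimizer with its boundary values.*

*Proof.* Points have zero $p$-capacity, so $U$ is weakly $p$-harmonic in $B$. Its stress tensor $S$ is even, is $O(r^{-p})$, and is divergence-free off $0$. It follows that $\int S:\nabla X=0$ for every Lipschitz $X$ vanishing on $\partial B$. Indeed, cut $X$ off radially near $0$. The error due to $X-X(0)$ tends to zero, and the error due to $X(0)$ vanishes by parity.

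**Step 1: choosing a chain.** Let $U'=(z,y)$ be a competitor with values in $M_\rho$. Given $b_j$, choose $b_{j+1}$ within $\alpha_*r_j$ of it such that
$$\int_{\Omega_{j+1}}O(x)^{-1}z(x+b_{j+1})\,dx=0.$$
If this is impossible, put $J=j$ and keep the chain constant from then on. Define $w$, $\zeta$ and $v$ by
$$U'\circ\Psi=(Ow,\eta+\zeta),\qquad v=w\circ\Psi^{-1},$$
extending $w$ and $v$ by $u_0$.

The chain is $\kappa$-adapted to $v$ for a small $\kappa(m,p)$. To see this, suppose $J<\infty$ and $\|w(r_J\,\cdot)-Ru_0\|_{L^1(B)}<\kappa$. For $|b|\le\alpha_*$, the average of
$$R^{-1}O(x)^{-1}z(x+b_J+r_Jb)$$
over $\Omega_{J+1}$ is within $C(\kappa+\delta)$ of the average of $u_0(x+b)$ over $\Omega_1$. By (2.2) and Brouwer's theorem it vanishes for some such $b$. This contradicts the definition of $J$.

**Step 2: expanding the energy.** Extend $F$ and $a$ zero-homogeneously in $z$. Put $q=r\nabla\zeta$, $G=(I+\Xi)^{-1}$ and $\Gamma=rO^{-1}\nabla O$. Then $E(U')=\int r^{-p}L$, where
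$$L=\det(I+\Xi)\Big[F(Ow,\eta+\zeta)\,|(P+\Gamma w)G|^2+a(Ow)^2|(r\nabla\eta+q)G|^2\Big]^{p/2}.$$
For fixed $x$, expand $L$ in $Y=(w,\zeta,P,q,\Xi)$ about $Y_0=(\omega,0,P_0,0,0)$. As in (2.5), only the normal part $-\frac12|h|^2u_0$ of $h$ contributes to the integral of the linear term. Thus
$$E(U')-E(U)=\int r^{-p}\Big(\mathcal RL-\big(\tfrac p2n^{p/2}+O(\delta)\big)|h|^2\Big).\tag{3.2}$$

Put $f=a(Ow)\zeta$, $\tilde q=a(Ow)q$, and
$$L_1=\det(I+\Xi)\big(|PG|^2+|\tilde qG|^2\big)^{p/2}.$$
Then $\mathcal RL_1=\mathcal RL_*+(L_1-L_*)$. Below, $c_i$ and $C_i$ depend only on $m,p$, and $o(1)\to0$ as $\delta\to0$ with $a$ and $l$ fixed. We claim
$$\mathcal R(L-L_1)\ge-C_1\lambda|f|^2-o(1)\,\Phi(|Y-Y_0|).\tag{3.3}$$

Fix a small $\tau>0$. Where $|Y-Y_0|\ge\tau$, we have
$$|\mathcal R(L-L_1)|\le C\delta(1+|Y-Y_0|)^p\le C_\tau\delta\,\Phi(|Y-Y_0|).$$
Where $|Y-Y_0|\le\tau$, the Hessian of $L-L_1$ is $O(\delta+\tau)$, apart from the term $-pn^{p/2-1}\lambda a(Ow)^2$ in its $\zeta_1\zeta_1$ entry. Choosing first $\tau$ and then $\delta$ proves (3.3).

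Let $\mathcal N_1=\int r^{-p}\Phi(|\tilde q|)$ and $\mathcal N_2=\int r^{-p}|f|^2$. The difference $L_1-L_*$ is comparable to $(|P|+|\tilde q|)^{p-2}|\tilde q|^2$, so
$$L_1-L_*+\Phi(|P-P_0|)\ge c_1\Phi(|\tilde q|).$$
Together with (2.5), (3.2), (3.3) and Proposition 2, this gives
$$E(U')-E(U)\ge c_2(\mathcal N+\mathcal N_1)-C_1\lambda\mathcal N_2-o(1)(\mathcal N+\mathcal N_1+\mathcal N_2).$$

For small $\delta$ we have $|f|\le1$. Since $P_0\omega=0$,
$$|r\partial_rf|\le|\tilde q|+C|\zeta|\,(|P-P_0|+\delta),\qquad|\zeta|\le2\delta.$$
Integration by parts gives $\mu\mathcal N_2\le2\int r^{-p}|f||r\partial_rf|$. By (2.3), therefore,
$$\mathcal N_2\le C_2\mathcal N_1+o(1)(\mathcal N+\mathcal N_2).$$
For small $\lambda_0(m,p)$, and then small $\delta$, we conclude that
$$E(U')-E(U)\ge c_3(\mathcal N+\mathcal N_1+\mathcal N_2).$$
So $U$ is the unique minimizer among maps into $M_\rho$.

**Step 3: arbitrary $N$.** We use the averaged projection of Hardt, Kinderlehrer and Lin; see [HL, §6]. Embed $M_\rho$ in a coordinate ball of $N$, and extend $g$ to a metric $g'$ on $N$. Extend the inclusion of $M_\rho$ to a Lipschitz map $\Pi:N\to\overline B{}^{\,m}_1\times\overline B{}^{\,l}_\rho$. For $|b|<\frac12$, let $\pi_b$ be the radial projection from $b$ onto $S^n$.

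Given a competitor $U'$ into $N$, put $U'_b=(\pi_b\times\mathrm{id})\circ\Pi\circ U'$ and $\Sigma=\{U'\notin M_\rho\}$. We have $|\nabla\pi_b(\xi)|\le C/|\xi-b|$ and $p<m$. Averaging in $b$ therefore gives a $b$ for which $U_b'$ is a $W^{1,p}$ competitor and
$$E_g(U_b';\Sigma)\le C'E_{g'}(U';\Sigma),$$
with $C'$ independent of $U'$. Off $\Sigma$, $U'_b=U'$.

Give $N$ the metric $\psi^2g'$, where $\psi\ge1$ is smooth, $\psi=1$ on $M_{\rho/2}$, and $\psi^p\ge2C'$ off $M_\rho$. Then
$$E(U)\le E_g(U_b')\le E(U')-\tfrac12E(U';\Sigma).$$
If $E(U')=E(U)$, then $U_b'=U$ and $dU'=0$ almost everywhere on $\Sigma$. The function $\operatorname{dist}(U',M_\rho)$ then has zero gradient and zero trace. So $\Sigma$ is null and $U'=U$. ∎

## 4. Proof of Theorem B

Take $a=1$, $\lambda=0$, $l=\dim N-n\ge k+1$ and $\rho=\delta$. Place a scaled copy of $K$ in $B^l_{\delta/4}\cap\{y_l=0\}$.

The $\varepsilon$-neighbourhoods of $K$ are path connected. Hence there is a smooth unit-speed curve $\gamma:[-1,\infty)\to B^l_{\delta/2}$ with limit set $K$, whose last coordinate decreases strictly to $0$. It is properly embedded in $\{y_l>0\}$.

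Let $t=-\log r$ and $F=F(y)$. The map $U=(\omega,\eta(t))$ is $p$-harmonic exactly when
$$n\nabla F(\eta)=2\ddot\eta+\Big((p-2)\frac{\dot\ell}{\ell}-2\mu\Big)\dot\eta,\qquad\ell=|\dot\eta|^2+nF(\eta).\tag{4.1}$$
We take $\eta=\gamma(s(t))$, with $s(0)=0$ and $\dot s=\sigma(s)$. Here $\sigma(s)=\sum_{j\ge-1}\varepsilon_j\chi_0(s-j)$, where $\chi_0$ is a bump function positive exactly on $(-1,1)$, and the $\varepsilon_j>0$ are small and summable. By contraction, solve
$$\ell'=\frac{4\sigma\sigma'-2\mu\sigma}{1-(p-2)\sigma^2/\ell},\qquad\ell(\infty)=n.$$

Write points of a tubular neighbourhood of $\gamma$ in $\{y_l>0\}$ as $\gamma(s)+\nu$ with $\nu\perp\gamma'(s)$. Fix a cutoff $\chi_1$ supported in this neighbourhood and equal to $1$ near $\gamma([0,\infty))$. Define
$$nF=n+\chi_1\,\big(\ell-\sigma^2-n+2\sigma^2\gamma''\cdot\nu\big).$$
The tangential part of (4.1) is the equation for $\ell$. The normal part is $n\nabla^\perp F=2\sigma^2\gamma''$, which also holds.

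Split $F-1$ by a partition of unity in $s$ into compactly supported pieces. If the $\varepsilon_j$ decrease fast enough, the $j$-th piece has $C^{j+2}$ norm at most $2^{-j-1}\delta$, for each $j\ge0$. So $F$ is smooth and $\|F-1\|_{C^2}\le\delta$.

Proposition 3 now applies with $O=I$. Since $s(t)\to\infty$ and $\dot\eta\to0$, the tangent maps are exactly $(x/|x|,y)$ with $y\in K$. ∎

## 5. Proof of Theorem A

We first work in $S^n\times\mathbb R$, with $n\ge2$. Write $\omega=(se^{i\theta},\omega')\in\mathbb C\times\mathbb R^{m-2}$. The group $\mathcal G=\{I,R_\pi\}\times O(m-2)$ contains $-I$ and commutes with every $R_\vartheta$. It acts trivially on $\mathbb R$. In this section all functions are $\mathcal G$-invariant, and all maps and vector fields are $\mathcal G$-equivariant.

### 5.1 The weight $a$

**Lemma 4.** *There are a smooth $a>0$ and $\lambda\in(0,\lambda_0)$ such that the space $\mathcal K$ of invariant solutions of*
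$$-\operatorname{div}(a^2\nabla\psi)=\lambda a^2\psi\quad\text{on }S^n$$
*has a basis $\psi_0,\psi_1,\psi_2$ with the following properties. In coordinates $\zeta=(s-s_0,\theta-\theta_0)$, for some $0<s_0<1$,*
$$\psi_0=1+O(|\zeta|^2),\qquad\psi_i=\zeta_i+O(|\zeta|^2)\quad(i=1,2).$$
*Moreover*
$$\mathcal B(\psi_1,\psi_2):=\int a^2(\psi_2\partial_\theta\psi_1-\psi_1\partial_\theta\psi_2)\ne0.$$

*Proof.* First consider weights $a^2=W_1(\theta)W_2(s)$, with $W_1$ smooth, positive and $\pi/3$-periodic. These are discontinuous at $s=0$, which we repair at the end. Functions split into three classes, on which $R_{\pi/3}$ acts by $1$ (*periodic*), by $e^{2\pi i/3}$ (*twisted*), or by $e^{-2\pi i/3}$.

Let $\nu$ be the first twisted eigenvalue of $-W_1^{-1}(W_1\chi')'$, with eigenfunction $\chi$. By Floquet theory, $\nu$ is simple in its class and lies strictly between $0$ and the next periodic eigenvalue. The Wronskian $W_1\operatorname{Im}(\bar\chi\chi')$ is a nonzero constant, because $\chi$ and $\bar\chi$ are independent. We can make $\nu$ arbitrarily small: take $W_1$ tiny on part of each period, and use a test function that varies only there.

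By separation of variables, the eigenvalues on $S^n$ are the numbers $\Lambda_i(\nu')$. Here $\nu'$ runs through the angular eigenvalues, and $\Lambda_1(\nu')<\Lambda_2(\nu')<\cdots$ are the Sturm–Liouville eigenvalues of
$$\int_{S^n}W_2\big(|\nabla f|^2+\nu's^{-2}f^2\big)\Big/\int_{S^n}W_2f^2,\qquad f=f(s).$$
They increase strictly with $\nu'$.

Take $W_2=1-\tau b(s)$ with $0\le\tau<1$, where $0\le b\le1$ is smooth, supported in $(\frac12,\frac34)$, and equal to $1$ on an interval. Using $s\le1$ and the test function $s^{\sqrt\nu}$, we get
$$\nu\le\Lambda_1(\nu)\le C\sqrt\nu$$
uniformly in $\tau$. Fix $\nu$ with $C\sqrt\nu<\min(\lambda_0,n)$. At $\tau=0$ we have $\Lambda_2(0)\ge n$, while $\Lambda_2(0)\to0$ as $\tau\to1$. So the first positive periodic eigenvalue and the first twisted eigenvalue change order on some interval $[0,\tau_1]$.

At any crossing, $\Lambda_2(0)=\Lambda_1(\nu)$, and the real eigenspace is spanned by
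$$f_2(s),\qquad f_1(s)\operatorname{Re}\chi,\qquad f_1(s)\operatorname{Im}\chi.$$
Here $f_1>0$ on $(0,1)$, and $f_2$ has a simple interior zero. At that zero the three 1-jets are independent, by the Wronskian. Move to a nearby $s_0$ with $f_2(s_0)\ne0$.

The form $\mathcal B$ is nonzero on the last two functions, again by the Wronskian. By symmetry, $f_2$ lies in its kernel. So $\mathcal B$ is nonzero on the plane of eigenfunctions vanishing at $(s_0,\theta_0)$, which is complementary to $f_2$. All the required properties hold, apart from smoothness.

Now replace $W_1$ by $1+\chi_1(s/\varepsilon)(W_1-1)$, where the cutoff $\chi_1$ vanishes near $0$ and equals $1$ on $[1,\infty)$. The new weights are smooth, uniformly bounded above and below, and converge almost everywhere as $\varepsilon\to0$. By min–max and Rellich's theorem, the eigenvalues in each class converge. Eigenfunctions subconverge in $H^1$, and locally smoothly on $\{s>0\}$.

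For small $\varepsilon$, the intermediate value theorem gives a crossing at some $\tau_\varepsilon\in[0,\tau_1]$. A subsequence of the $\tau_\varepsilon$ converges to a crossing of the limit problem. So eventually the multiplicity is exactly three, and the two open conditions on jets and on $\mathcal B$ persist. ∎

### 5.2 Reduction to a flow on $\mathcal K$

Consider a metric (3.1) with $F=1-\lambda a^2y^2/n+O(y^3)$. Parametrize maps $W:S^n\to S^n\times\mathbb R$ near $(\mathrm{id},0)$ by pairs $\varphi=(\varphi^\top,\varphi^\perp)$, consisting of a tangent field and a function:
$$W=\Big(\frac{\omega+\varphi^\top}{|\omega+\varphi^\top|},\ \varphi^\perp\Big).$$
Use the inner product with $\|\varphi\|^2=\int|\varphi^\top|^2+a^2|\varphi^\perp|^2$, and fix a large Sobolev index $k$. Let $\mathcal M:H^{k+2}\to H^k$ be the gradient of
$$\mathcal E(\varphi)=\frac{n^{1-p/2}}{p}\int_{S^n}|dW|^p.$$
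Then $\mathcal M(0)=0$. The operator $\mathsf J=D\mathcal M(0)$ is self-adjoint and elliptic, with quadratic form
$$\int|\nabla\varphi^\top|^2-(n-1)|\varphi^\top|^2+\frac{p-2}{n}(\operatorname{div}\varphi^\top)^2+a^2\big(|\nabla\varphi^\perp|^2-\lambda|\varphi^\perp|^2\big).$$

On coclosed fields of degree $j\ge1$, the eigenvalue is $(j+1)(j+n-2)-2(n-1)$. On gradients of spherical harmonics of degree $j$, it is $j(j+n-1)(n+p-2)/n-2(n-1)$. Both are positive for $j\ge2$. Among fields of degree one, equivariance leaves only $Z_0=(\partial_\theta,0)$. Hence
$$\ker\mathsf J=\mathbb RZ_0\oplus\mathcal K,\qquad\mathsf J\ge-\lambda.$$

For small $\xi\in\mathcal K$, the implicit function theorem gives a unique small $\varphi_F(\xi)\in\xi+(\ker\mathsf J)^\perp$ with $\mathcal M(\varphi_F(\xi))\in\ker\mathsf J$. We have $\varphi_F(\xi)=\xi+O(|\xi|^2)$. By elliptic regularity, the corresponding map $W_F(\xi)$ is smooth jointly in $\xi$ and $\omega$. Put
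$$V_F(\xi)=\mathcal E(\varphi_F(\xi))-\mathcal E(0),\qquad\text{so that}\qquad\nabla V_F=\pi_{\mathcal K}\mathcal M(\varphi_F).$$

**Lemma 5.** *Near $0\in\mathcal K$ there are a $C^2$ vector field $Y$ and a $C^2$ one-form $\mathsf A$ with*
$$\mu Y=-\nabla V_F+O(|\xi||\nabla V_F|),\qquad\mathsf A_0=0,\qquad d\mathsf A_0(\psi_1,\psi_2)\ne0,\tag{5.1}$$
*and with the following property. Each small solution of $\dot\xi=Y(\xi)$ on $[0,\infty)$ gives a smooth $p$-harmonic map*
$$U(e^{-t}\omega)=W_c(\xi(t))(R_{\vartheta(t)}\omega),\qquad\dot\vartheta=-\mathsf A_\xi(\dot\xi).$$
*Here $W_c$ is a $C^3$ family of maps in $H^{k+2}$, with $W_c(0)=(\mathrm{id},0)$.*

*Proof.* With $t=-\log r$, the energy is $\iint e^{-\mu t}(|U_t|^2+|d_\omega U|^2)^{p/2}$. In our chart, its Euler–Lagrange equation can be solved for the second time derivative as $\ddot\varphi=\mathcal A(\varphi,\dot\varphi)$. The map $\mathcal A:H^{k+2}\times H^{k+1}\to H^k$ is smooth near $0$, with linear part $(\varphi,P)\mapsto\mathsf J\varphi+\mu P$. Also
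$$\mathcal A(\varphi,0)=\big(I+O(\|\varphi\|_{H^{k+2}})\big)\mathcal M(\varphi).$$

The equation is invariant under $W\mapsto W\circ R_\vartheta$. Let $Z(\varphi)$ be the generator of this action in the chart, so $Z(0)=Z_0$. In the rotating frame determined by $\varphi\perp Z_0$, the equation becomes
$$\dot\varphi=P-\Omega Z(\varphi),\qquad\dot P=\mathcal A(\varphi,P)-\Omega\,DZ(\varphi)P,\qquad\dot\vartheta=\Omega:=\frac{\langle P,Z_0\rangle}{\langle Z(\varphi),Z_0\rangle}.\tag{5.2}$$

Apply (T3) to the first two equations, with
$$\mathcal Y=(H^{k+2}\cap Z_0^\perp)\times H^{k+1},\qquad\mathcal X=(H^{k+1}\cap Z_0^\perp)\times H^k.$$
The linear part is $\mathsf L(\varphi,P)=(\pi_{Z_0^\perp}P,\ \mathsf J\varphi+\mu P)$. Define the Sobolev norms using $1+|\mathsf J|$. Then $\mathsf L$ is a bounded perturbation of a self-adjoint operator, which gives the resolvent bound. Its eigenvalues are the roots of $z^2-\mu z=j$, $j\in\operatorname{spec}\mathsf J$. They are real, and the centre subspace is $\mathcal K\times\{0\}$.

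Parametrize the centre manifold by $\xi=\pi_{\mathcal K}\varphi$. It has the form $\varphi_c(\xi)=\xi+O(|\xi|^2)$, $P_c(\xi)=O(|\xi|^2)$. Let $Y$ be the reduced vector field, and put $\epsilon=|\xi|(|Y|+|\Omega|)$. The first two equations of (5.2) give, in turn,
$$P_c=Y+\Omega Z_0+O(\epsilon)\ \text{ in }H^{k+1},\qquad\mathcal M(\varphi_c)=-\mu(Y+\Omega Z_0)+O(\epsilon)\ \text{ in }H^k.$$
Rotation invariance gives $\langle\mathcal M(\varphi_c),Z(\varphi_c)\rangle=0$. Hence $\Omega=O(|\xi||Y|)$. Projecting onto $(\ker\mathsf J)^\perp$, where $\mathsf J$ is invertible, gives $\varphi_c-\varphi_F=O(|\xi||Y|)$ in $H^{k+2}$. Projecting onto $\mathcal K$ gives $\nabla V_F=-\mu Y+O(|\xi||Y|)$. This is the first part of (5.1). The resulting maps $U$ are $C^2$ with $dU\ne0$, hence smooth.

Put $\varrho=(|U_t|^2+|d_\omega U|^2)^{p/2-1}$. By Noether's theorem,
$$e^{-\mu t}\int_{S^n}\varrho\,g(U_t,\partial_\theta U)$$
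is constant. The integral is bounded on $[0,\infty)$, so the constant is zero. This says that $\dot\vartheta=-\mathsf A_\xi(\dot\xi)$, where
$$\mathsf A_\xi(\xi')=\frac{\int\varrho\,g(DW_c(\xi)\xi',\partial_\theta W_c)}{\int\varrho\,|\partial_\theta W_c|_g^2}$$
and $\varrho$ is evaluated at $(\varphi_c(\xi),P_c(\xi))$.

We have $\varrho=n^{p/2-1}+O(|\xi|^2)$. The component $\varphi_c^\top$ is $O(|\xi|^2)$ and is orthogonal to $\partial_\theta$. Therefore
$$\mathsf A_\xi(\xi')=\|Z_0\|^{-2}\int a^2\xi'\,\partial_\theta\xi+O(|\xi|^2|\xi'|).$$
So $d\mathsf A_0=\|Z_0\|^{-2}\mathcal B$, and Lemma 4 completes the proof. ∎

### 5.3 A potential with a helical valley

Write $W_F(\xi)=(z_\xi,y_\xi)$. For smooth $f=O(y^3)$ we have
$$V_{F+f}(\xi)=V_F(\xi)+\mathcal Tf(\xi)+O(\epsilon_f(\xi)^2),\tag{5.3}$$
where
$$\mathcal Tf=\frac{n^{1-p/2}}2\int|dW_F|^{p-2}|dz_\xi|^2\,f\circ W_F,\qquad\epsilon_f=\|(f,Df)\circ W_F\|_{H^{k+1}}.$$
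Indeed, adding $f$ changes $\mathcal M(\varphi_F)$ by $O(\epsilon_f)$, so $\varphi_{F+f}-\varphi_F=O(\epsilon_f)$. This difference lies in $(\ker\mathsf J)^\perp$, and the new energy is critical at $\varphi_{F+f}$ in those directions. So we may evaluate the new energy at $\varphi_F$, at a cost $O(\epsilon_f^2)$.

**Removing the Taylor series.** For $j\ge3$, (5.3) shows that adding $f_j(z)y^j$ to $F$ changes $V_F$ by
$$\frac n2\int f_j(\omega)\,\xi(\omega)^j\,d\omega+O(|\xi|^{j+1}).$$
Every homogeneous polynomial of degree $j$ on $\mathcal K$ arises as such a leading term. Otherwise, by duality, a nonzero homogeneous polynomial would vanish on the image of $(\psi_0,\psi_1,\psi_2)$. This is impossible, because the image of $(\psi_1/\psi_0,\psi_2/\psi_0)$ contains an open set.

Choose $f_3,f_4,\dots$ successively and apply Borel's lemma. We obtain a smooth $F_1=1-\lambda a^2y^2/n+O(y^3)$ such that $V_1:=V_{F_1}$ vanishes to infinite order at $0$. From now on $\mathcal T$ refers to $F_1$.

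**Coordinates.** The image of $W_{F_1}(\xi)$ is a graph $y=H(z,\xi)=\xi(z)+O(|\xi|^2)$. By Lemma 4, its height and slope at $\zeta=0$,
$$h=H(0,\xi)\in\mathbb R,\qquad q=\nabla_\zeta H(0,\xi)\in\mathbb R^2,$$
are smooth coordinates near $0\in\mathcal K$. Their coordinate vectors at $0$ are $\psi_0,\psi_1,\psi_2$. For $f$ supported near $\zeta=0$,
$$\mathcal Tf(\xi)=\int_{\mathbb R^2}f(\zeta,H(\zeta,\xi))\,w(\zeta,\xi)\,d\zeta,$$
with $w$ smooth and positive.

**A flat scale.** Let $e(h)=\exp\big(-\int_0^{\log(1/h)}\Lambda\big)$. Here $\Lambda$ is smooth, nondecreasing and unbounded, with $0\le\Lambda(t)\le t$ and with bounded derivatives of each positive order. Since $V_1$ is flat, we can let $\Lambda$ grow so slowly that
$$|V_1|+|\nabla V_1|\le h^2e(h)\qquad\text{for }|q|\le2h\text{ and small }h>0.\tag{5.4}$$
The function $e$ vanishes to infinite order at $0$. For small $h$ and fixed $C\ge1$,
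$$9e/h\le e'\le e/h^2,\qquad\log(1/e)\le\log^2h,\qquad e(Ch)\le h^{-\log C}e(h).\tag{5.5}$$
Call a function of $h>0$ *$e$-small* if it and each of its derivatives are $O(h^{-C}e(h))$, with $C$ depending on the order. The function $e$ is $e$-small.

Define
$$\gamma(h)=h\,(\cos h^{-2},\ \sin h^{-2}),\qquad d=q-\gamma(h),\qquad\mathsf D=\partial_h+\gamma'(h)\cdot\partial_q.$$
Note that $|\gamma'|\le Ch^{-2}$. We call $\{d=0\}$ the *helix*.

**Lemma 6.** *There is a smooth $f$, vanishing to infinite order on $\{y=0\}$, such that $V=V_{F_1+f}$ satisfies, for $|d|\le h^4$ and small $h>0$,*
$$\begin{aligned}V/e&=1+(1+O(h))\,h^{-8}|d|^2+O(h^2),\\ |\partial_qV|&\ge h^{-8}e|d|-Ch^2e,\\ \mathsf DV&=e'+O\big(e+h^{-10}e|d|^2\big).\end{aligned}\tag{5.6}$$

*Proof.* **Step 1: a model potential.** For functions $\beta_0,\dots,\beta_3$ of one variable, put
$$\mathsf p(\xi)=\Big[\beta_0(H)w+\sum_{i=1}^2\partial_{\zeta_i}\big(\beta_i(H)w\big)+\Delta_\zeta\big(\beta_3(H)w\big)\Big]_{\zeta=0}.$$
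With $w_0=w(0,\cdot)$, this reads
$$\frac{\mathsf p}{w_0}=\beta_0+\sum_{i=1}^2(\beta_i'q_i+\beta_ib_i)+\beta_3''|q|^2+\beta_3'b_3+\beta_3b_4.$$
The $\beta_i$ are evaluated at $h$, and the $b_i(h,q)$ are fixed smooth functions.

Put $\hat e=h^{-8}e$, which is increasing. Define $\beta_3$ by $\beta_3''=\hat e/w_0(0)$ and $\beta_3(0)=\beta_3'(0)=0$.

Next require $\partial_q(\mathsf p/w_0)=e\,\partial_q(1/w_0)$ on the helix. This is a linear first-order system for $(\beta_1,\beta_2)$, with bounded continuous coefficients and a source that is $O(h\hat e)$. Solve it with zero data at $h=0$. Finally choose $\beta_0$ so that $\mathsf p=e$ on the helix. Then $\partial_q\mathsf p=0$ on the helix.

All four functions are $e$-small. More precisely, for $i=1,2$,
$$\beta_0,\beta_i,\beta_3=O(h^2\hat e),\qquad\beta_i',\beta_3'=O(h\hat e),\qquad\beta_0',\beta_i'',\beta_3'''=O(h^{-2}\hat e).$$
Consequently, on $|q|\le2h$,
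$$\partial_q^2\mathsf p=2\hat e\,(I+O(h)),\qquad\mathsf D\,\partial_q^2\mathsf p=O(h^{-2}\hat e).$$
Taylor expansion in $d$ shows that $\mathsf p$ satisfies (5.6). It remains to arrange
$$|V-\mathsf p|+|\nabla(V-\mathsf p)|\le Ch^2e\qquad\text{on }|q|\le2h.\tag{5.7}$$

**Step 2: realizing the model.** Let $\chi_\varepsilon(\zeta)=\varepsilon^{-2}\chi(\zeta/\varepsilon)$ be a standard mollifier, and let $L$ be a large integer. For small $y>0$ put
$$f(\zeta,y)=\Big(\beta_0(y)-\sum_{i=1}^2\beta_i(y)\partial_{\zeta_i}+\beta_3(y)\Delta_\zeta\Big)\chi_{y^L}(\zeta),$$
and put $f=0$ for $y\le0$. Each derivative of $f$ is $O(y^{-C}e(y))$. So $f$ is smooth and flat along $\{y=0\}$.

Fix a point $(\bar h,\bar q)$ with $|\bar q|\le2\bar h$. Put $\varepsilon=\bar h^L$, and consider $\xi$ near that point. Since $|H|\le C\bar h$, the integrand of $\mathcal Tf$ is supported in $|\zeta|\le C_L\varepsilon$, where $H/\bar h$ is close to $1$. A term $\beta(y)(-\partial)^\alpha\chi_{y^L}$ of $f$ contributes
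$$\varepsilon^{-|\alpha|}\int G(\zeta',\varepsilon\zeta',\xi)\,d\zeta',\qquad G(\zeta',\zeta,\xi)=\beta(H)\,w\,\big((-\partial)^\alpha\chi_{(H/\bar h)^L}\big)(\zeta'),$$
where $H$ and $w$ are evaluated at $(\zeta,\xi)$.

Expand $G$ in its second argument to order $|\alpha|$. For every $\rho>0$ and $|\alpha'|\le|\alpha|$,
$$\int\zeta^{\alpha'}(-\partial)^\alpha\chi_\rho=\alpha!\,\delta_{\alpha\alpha'}.$$
So the Taylor polynomial contributes exactly $\partial_\zeta^\alpha(\beta(H)w)|_{\zeta=0}$.

The derivatives of $G$ in $(\zeta,\xi)$ of order at most four are bounded by $C_L\bar h^{-C_0}e(\bar h)$, with $C_0$ independent of $L$. Hence the remainder and its $\xi$-gradient are $O(\bar h^{L-C_0}e(\bar h))$. Taking $L\ge C_0+2$ gives (5.7) with $\mathcal Tf$ in place of $V$.

**Step 3: the nonlinear error.** Let $\mathcal S=V-V_1-\mathcal Tf$. It is smooth near $0$. By (5.3) and (5.5), $|\mathcal S|\le C\epsilon^2$ on the coordinate ball of radius $4h$, where $\epsilon=h^{-C}e(h)$.

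Interpolate with the bounded fourth derivatives of $\mathcal S$, on balls of radius $\epsilon^{1/2}$. This gives $|\nabla\mathcal S|\le C\epsilon^{3/2}$ on the ball of radius $3h$. Since $e$ is flat, $\epsilon^{3/2}\le h^2e$ for small $h$. Together with (5.4), this proves (5.7). ∎

### 5.4 The trajectory and its rotation

Take $F=F_1+f$, and solve $\dot\xi=Y(\xi)$ starting from a point of the helix with very small $h$. By (5.1),
$$\dot V\le-c|\nabla V|^2,\qquad|\dot\xi|\le C|\nabla V|.\tag{5.8}$$

In the tube $|d|\le h^4$ we have $e/2\le V\le3e$ and
$$|\nabla V|\ge c\,hV.\tag{5.9}$$
If $|d|\ge h^8$, this follows from the second line of (5.6). If $|d|\le h^8$, the third line gives $\mathsf DV\ge e/h$, and the vector $\mathsf D$ has length at most $Ch^{-2}$.

**The trajectory stays in the tube and tends to $0$.** Initially $V/e$ is close to $1$, while on $|d|=h^4$ it is close to $2$. Wherever $V/e=\frac32$, we have $|d|\ge h^4/2$, and hence $|\nabla V|\ge ch^{-4}V$. At such points, (5.5) and (5.8) give
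$$\frac{d}{dt}\log\frac Ve\le|\nabla V|\,\big(-ch^{-4}+Ch^{-2}\big)<0.$$
So the trajectory cannot reach the side of the tube.

Since $V$ decreases and is comparable to $e(h)$, the height $h$ stays small. The origin is an equilibrium, so it is not reached in finite time. Thus the solution is global. By (5.8) and (5.9), $V\to0$, and so $\xi\to0$.

**The angle is unbounded.** By (5.8) and (5.9), $h|\dot\xi|\le C\frac d{dt}\log(1/V)$. By (5.5), $h\le C(\log(1/V))^{-2}$. Therefore
$$\int_0^\infty h^2|\dot\xi|\,dt<\infty.$$
Join $\xi(t)$ to the point $(h(t),\gamma(h(t)))$ of the helix by a segment. The resulting strip has area at most $C\int h^4h^{-2}|\dot\xi|\,dt<\infty$. By Stokes' theorem, the integrals of $\mathsf A$ along the trajectory and along the corresponding arc of the helix differ by $O(1)$.

By (5.1), up to an exact form,
$$\mathsf A=A_0\,(q_1\,dq_2-q_2\,dq_1)+(A_1q_1+A_2q_2)\,dh+O(|\xi|^2),\qquad A_0\ne0.$$
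On the helix the first term equals $A_0h^2\,d(h^{-2})=-2A_0\,dh/h$. The other terms are $O(1)\,dh$. We conclude that
$$\vartheta(t)=2A_0\log h(t)+O(1).$$
Thus $|\vartheta(t)|\to\infty$, while $\xi$, $\dot\xi$ and $\dot\vartheta$ tend to $0$. The tangent maps of $U$ are therefore exactly the maps $(R_\vartheta x/|x|,0)$, $\vartheta\in\mathbb R/2\pi\mathbb Z$.

**Minimality.** Put $l=\dim N-n\ge1$. Extend $F$ independently of $y_2,\dots,y_l$, and let those components of $U$ be zero. The map remains $p$-harmonic.

Hypothesis 1 of Proposition 3 holds for small $\rho$. Equivariance under $-I$ gives the symmetry in hypothesis 2. Write $U=(u,\eta)$, and let $O(x)$ be $R_{\vartheta(t)}$ followed by the shortest rotation taking $R_{\vartheta(t)}\omega$ to $u(x)$. Then $u=Ou_0$ and
$$|\eta|+r|\nabla\eta|+r|\nabla O|\to0\qquad\text{as }r\to0.$$
Replace $U$ by $U(r_0\,\cdot)$ with $r_0$ small. All hypotheses of Proposition 3 now hold, and Theorem A follows. ∎
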